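\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Enhanced dissipation and a bracket criterion for unsteady shear flows}
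\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which shear flows, steady or not, enhance dissipation at a prescribed algebraic rate. The passive scalar solves
\[ \p_t f+b(y,t)\p_x f-\nu\Delta f=0 \text{ on } \T\times D\times\R_+, \]
where $D$ is a torus or a bounded Lipschitz domain, and $b$ is smooth in $y$ and measurable in $t$. Solutions decay on the timescale $T$, uniformly in the starting time, if and only if the relative displacement of fluid particles is bounded below in mean square on all cylinders of duration $\sim T$ and radius $\sim\sqrt{\nu T}$. As an application, we prove that a nondecreasing rate $\lambda(\nu)$ is achieved by a smooth, $\nu$-independent shear flow on the torus if and only if $\int_0^1\lambda(\nu)^3\nu^{-2}\,d\nu<\infty$. We also obtain sharp rates for time-periodic and translating flows. The theorems of Albritton, Beekie, and Novack are recovered in the steady case, with the endpoint Gevrey index and in every dimension.
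\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A passive scalar carried by the parallel shear flow $(b(y,t),0)$ obeys
\begin{equation}\label{eq:full}
\p_t f+b(y,t)\p_x f-\nu\Delta f=0 .
\end{equation}
The shear converts variation in $x$ into rapid variation in $y$, which diffusion can remove long before the diffusive time $\nu^{-1}$. This \emph{enhanced dissipation} is well understood for steady profiles with finitely many critical points and for several special families of unsteady profiles. The purpose of this paper is to give a condition on $b$ which is both necessary and sufficient for decay at a given rate, with no structural assumption on the time dependence.

We take $(x,y)\in\Omega=\T\times D$, where $\T=\R/\Z$ and $D$ is either $\T^d$ or a bounded Lipschitz domain in $\R^d$. In the second case the boundary condition is homogeneous Dirichlet or Neumann. Balls in $\T^d$ always have radius at most $1/4$. The profile $b$ is real, bounded, and measurable. Given $\sigma>0$, write $\sigma=m+\theta$ with $m\in\N_0$ and $\theta\in(0,1]$. Let $[b]_\sigma$ be the supremum, over all times $t$ and all balls $B\subset D$, of the $\theta$-H\"older seminorm of $\nabla_y^m b(\cdot,t)$ on $B$. We call $b$ \emph{smooth} if it extends to a function on $\R^d\times\R_+$ whose $y$-derivatives of every order are bounded.

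The $x$-average of $f$ does not feel the flow, and we always assume that it vanishes. As in \cite{BCZ,ABN}, we discard the diffusion in $x$ and work with the hypoelliptic equation
\begin{equation}\label{eq:hyp}
\p_t f+b(y,t)\p_x f-\nu\Delta_y f=0 .
\end{equation}
A function $\lambda\colon(0,1]\to(0,\infty)$ is a \emph{dissipation rate} for $b$ if there are $C,c,\nu_0>0$ such that
\begin{equation}\label{eq:rate}
\|f(\cdot,t)\|_{L^2(\Omega)}\le Ce^{-c\lambda(\nu)(t-s)}\|f(\cdot,s)\|_{L^2(\Omega)}
\end{equation}
for all $\nu\le\nu_0$, all $t\ge s\ge0$, and all solutions of \eqref{eq:hyp} starting at time $s$. The rate is \emph{sharp} if every dissipation rate is $O(\lambda)$ as $\nu\to0$. These definitions also apply when $b$ depends on $\nu$.

The unsteady Couette flow $b=A'(t)y$, $y\in\R$, suggests what to measure. A Fourier transform in $y$ shows that, on the mode $e^{ikx}$ and over a time interval $I$ of length $T$, the solution operator has norm
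\begin{equation}\label{eq:couette}
\exp\Big(-\nu k^2\min_{a\in\R}\int_I|A(t)-a|^2\,dt\Big).
\end{equation}
For a general profile, a ball $B\subset D$, and an interval $I\subset\R_+$, define
\begin{equation}\label{eq:Lambda}
\Phi_{s,t}(y)=\int_s^t b(y,\tau)\,d\tau,\qquad
\Lambda_b(B\times I)=\Big(\fint_I\fint_I(\osc_B\Phi_{s,t})^2\,ds\,dt\Big)^{1/2},
\end{equation}
where $\osc_B h=(\fint_B|h-\fint_Bh|^2)^{1/2}$. When $B$ has radius $\sqrt{\nu T}$, the norm \eqref{eq:couette} equals $\exp(-\frac32k^2\Lambda_b(B\times I)^2)$. The least favorable cylinder of a given size is recorded by
\[
\omega(r,T)=\inf\{\Lambda_b(B\times I): B\subset D \text{ has radius } r,\ I\subset\R_+\text{ has length }T\}.
\]

Suppose for a moment that $d=1$ and that $b$ is steady, with $b'$ vanishing to order at most $N$. Bedrossian and Coti Zelati \cite{BCZ} found the rate $\nu^{\frac{N+1}{N+3}}$ on the torus, up to a logarithm later removed by Wei \cite{Wei}. Albritton, Beekie, and Novack \cite{ABN} proved it for all three boundary conditions by H\"ormander's method, together with Gevrey-$p$ smoothing in $x$ for $p>\frac{N+3}2$. In that setting $\omega(r,T)\ges Tr^{N+1}$. We show that $\omega$ decides the matter in general.

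\begin{theorem}[Criterion for enhanced dissipation]\label{thm:main}
Let $\sigma>1$. Let $b$, which may depend on $\nu$, satisfy $\sup_\nu[b]_\sigma<\infty$, and let $\lambda(\nu)\ges\nu^{\frac{\sigma}{\sigma+2}}$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lambda$ is a dissipation rate for $b$.
\item For some $M>0$,
\begin{equation}\label{eq:criterion}
\liminf_{\nu\to0}\ \omega\Big(M\sqrt{\nu/\lambda(\nu)},\ M/\lambda(\nu)\Big)>0 .
\end{equation}
\item Condition \eqref{eq:criterion} holds for every sufficiently large $M$.
\end{enumerate}
In particular, for a smooth profile the equivalence holds whenever $\lambda(\nu)\ges\nu^\alpha$ for some $\alpha<1$.
\end{theorem}

\begin{theorem}[Endpoint Gevrey smoothing]\label{thm:gevrey}
Let $\sigma>0$, and let $b$ be independent of $\nu$ with $[b]_\sigma<\infty$. Suppose that
\begin{equation}\label{eq:nondeg}
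\omega(r,T)\ges Tr^\sigma\quad\text{for all small $r$ and all }T\le r^{-\sigma}.
\end{equation}
Then there are $C,c,\nu_0>0$ such that, for $\nu\le\nu_0$ and $t\ge s\ge0$, solutions of \eqref{eq:hyp} satisfy
\begin{equation}\label{eq:gevrey}
\Big\|\exp\Big(c\,\nu^{\frac{\sigma}{\sigma+2}}|\p_x|^{\frac2{\sigma+2}}(t-s)\Big)f(\cdot,t)\Big\|_{L^2(\Omega)}\le C\|f(\cdot,s)\|_{L^2(\Omega)} .
\end{equation}
Conversely, if $b$ is steady and $\nu^{\frac\sigma{\sigma+2}}$ is a dissipation rate, then \eqref{eq:nondeg} holds.
\end{theorem}

On a torus, $b(\cdot,t)$ has a critical point at each time, and a smooth steady flow cannot do better than $\nu^{1/2}$. The criterion determines how much time dependence can gain.

\begin{theorem}[Attainable rates on the torus]\label{thm:torus}
Let $D=\T^d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A nondecreasing function $\lambda$ is a dissipation rate for some smooth, $\nu$-independent profile if and only if
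\begin{equation}\label{eq:dini}
\int_0^1\frac{\lambda(\nu)^3}{\nu^2}\,d\nu<\infty .
\end{equation}
For example, $\nu^{1/3}(\log(e/\nu))^{-p}$, $p\ge0$, is attainable if and only if $p>1/3$.
\item For each $\alpha\in(1/3,1)$, there is a smooth, $\nu$-independent profile whose sharp rate is $\nu^\alpha$.
\end{enumerate}
The profiles which attain these rates can be taken to have bounded derivatives of all orders in $(y,t)$.
\end{theorem}

We record two more consequences. The \emph{type} of $U\in C^\infty(\bar D)$ is the least $n\in\N$ such that, at every point of $\bar D$, some derivative of $U$ of order between $1$ and $n$ is nonzero. If there is no such $n$, the type is $\infty$. In the notation above, $n=N+1$.

\begin{corollary}[Steady and time-periodic flows]\label{cor:periodic}
Let $b$ be smooth, independent of $\nu$, and periodic in $t$, and let $n$ be the type of its time average. If $n<\infty$, then $\nu^{\frac n{n+2}}$ is the sharp dissipation rate, and if $b$ is moreover steady, then \eqref{eq:gevrey} holds with $\sigma=n$. If $n=\infty$, then no power $\nu^\alpha$ with $\alpha<1$ is a dissipation rate.
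\end{corollary}

\begin{corollary}[Translating flows]\label{cor:translating}
Let $D=\T$ and $b=U(y-vt)$, where $U$ has type $n<\infty$ and $0<v=v(\nu)\le\nu^\varepsilon$ for some $\varepsilon>0$. The sharp dissipation rate is
\begin{equation}\label{eq:translating}
\min\Big\{\nu^{\frac n{n+2}}+\big(\nu v^{2n-2}\big)^{\frac1{2n+1}},\ \nu v^{-2}\Big\}.
\end{equation}
For a sinusoidal profile and $v=\nu^\ell$, this gives $\nu^{1/2}$ if $\ell\ge\frac34$, $\nu^{\frac{1+2\ell}5}$ if $\frac13\le\ell\le\frac34$, and $\nu^{1-2\ell}$ if $0<\ell\le\frac13$.
\end{corollary}

\begin{remark}[Improvements]
These statements compare with the closest earlier results as follows.
\begin{itemize}[leftmargin=*]
\item The steady, one-dimensional case of Corollary~\ref{cor:periodic} contains both main theorems of \cite{ABN} and reaches $p=\frac{N+3}2$. In one dimension this endpoint is due to Wei \cite{Wei} and to Coti Zelati and Gallay \cite{CZG}, and the latter also treat Morse profiles in higher dimensions. Here the critical set may be degenerate, need not be discrete, and may meet the boundary.
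\item Earlier results on deterministic unsteady shears concern particular classes, such as slowly varying \cite{CH}, modulated \cite{BN}, or rigidly translated \cite{He,BCN} profiles. To our knowledge, Theorem~\ref{thm:main} is the first necessary and sufficient condition for a given rate in the unsteady setting.
\item He \cite{He}, following a construction of Elgindi, obtained \eqref{eq:rate} on the torus with $\lambda=\nu^{1/3}$, using flows which are restarted at $\nu$-dependent times; see also \cite{FFHMQ}. Theorem~\ref{thm:torus} shows that the dependence on $\nu$ is unavoidable, and it identifies exactly what is lost without it.
\item Benthaus, Coclite, and Nobili \cite{BCN} obtained the exponent $\frac{1+2\ell}5$ for the sine profile and $\frac13<\ell<\frac34$, with a prefactor which grows as $\nu\to0$, and raised the question of removing that prefactor. Corollary~\ref{cor:translating} removes it, proves sharpness, and covers every $\ell>0$ and every profile of finite type.
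\end{itemize}
\end{remark}

\begin{remark}[Generalizations and limitations]\label{rem:scope}
All of the results hold for \eqref{eq:full}. Indeed, diffusion in $x$ only improves the upper bounds, and the lower bounds use the mode $k=2\pi$ on timescales $T\ll\nu^{-1}$. The proofs also allow $\Delta_y$ to be replaced by $\dv_y(a(y,t)\nabla_y\,\cdot)$, with $a$ real, symmetric, bounded, and uniformly elliptic. The restriction $\lambda\ges\nu^{\sigma/(\sigma+2)}$ in Theorem~\ref{thm:main} cannot be weakened; see Remark~\ref{rem:optimal}. We do not address the nearly diffusive rates produced by infinitely flat critical points \cite{GLM}. Our constants are not explicit, because one step uses compactness.
\end{remark}

\subsection*{Sketch}
The quantity $\Lambda_b$ is a finite version of H\"ormander's bracket \cite{Hor} of $\nabla_y$ with $X_0=\p_t+b\p_x$. Follow $X_0$ from time $s$ to time $t$ at the point $y$, move to $y'$, follow $X_0$ back to time $s$, and return to $y$. This path misses its starting point by $\Phi_{s,t}(y)-\Phi_{s,t}(y')$ in the $x$ direction, and $2\Lambda_b^2$ is the mean square of that gap.

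The overall scheme is that of \cite{ABN}, which builds on \cite{AAMN}: one controls $f$ in $L^2$ by $\nabla_yf\in L^2$ and $X_0f\in L^2H^{-1}_y$, and then uses the energy identity. For a single Fourier mode on a unit cylinder, the required H\"ormander inequality reads
\begin{equation}\label{eq:sketch}
\p_tu+iVu=\dv F,\quad\Lambda_V\ges1\qquad\Longrightarrow\qquad\|u\|_{L^2}\les\|\nabla u\|_{L^2}+\|F\|_{L^2}.
\end{equation}
If the right-hand side vanishes, then $u(\cdot,s)$ and $u(\cdot,t)=\exp(-i\int_s^tV)u(\cdot,s)$ are both constant in $y$, and so $u=0$. We make this observation quantitative by transporting a suitable test function from time $t$ to time $s$. Conversely, if $\Lambda_b$ is small on one cylinder, the inviscid flow barely distorts a suitable wave packet placed there, and the packet survives.

\subsection*{Further difficulties}
A transported test function develops gradients, and we have no upper bound on $\Lambda_V$. We therefore stop the transport when the oscillation of the phase, measured in $L^2$ in time, reaches a fixed size. The stopping time depends on $s$, and no regularity in $t$ is needed. A second difficulty is that \eqref{eq:criterion} concerns a single scale, while \eqref{eq:rate} concerns all frequencies in $x$. For a high frequency we find just one short time interval on which \eqref{eq:sketch} applies at a smaller scale. The local energy identity then spreads the resulting bound to all other times.

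\subsection*{Comparison with other methods}
Resolvent methods \cite{Wei,CZG} rely on the equation being autonomous. Hypocoercive functionals \cite{BCZ,CH,BN,BCN} are designed for a given commutator structure, and the argument of \cite{ABN} estimates the iterated brackets one at a time. The quantity $\Lambda_b$ accounts for all brackets at once, including those which contain time derivatives of $b$. Its closest relative is Wei's index \cite{Wei} for steady one-dimensional profiles, which measures the local distance from a primitive of $b$ to the affine functions and gives a sufficient condition for decay.

\subsection*{Existing literature}
\emph{1. Enhanced dissipation.} The qualitative theory for general steady flows is due to Constantin, Kiselev, Ryzhik, and Zlato\v s \cite{CKRZ}. Our lower bound is a localized form of the comparison with inviscid solutions used there. Sharpness for steady shears was proved in \cite{CZD}. Rough steady profiles are studied in \cite{Wei,CCW,GG,RR}, and shears driven by white noise in \cite{CZHV}. The exponent $2/5$ at $\ell=1/2$ in Corollary~\ref{cor:translating} was predicted in \cite{VBS}.

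\emph{2. Harmonic analysis.} Localizing to the scale at which a potential resembles a polynomial is an idea of Fefferman and Phong \cite{Fef}. The obstruction in Theorem~\ref{thm:torus} is a dyadic version of the square function estimates of Dorronsoro \cite{Dor} and Jones \cite{Jones}. The examples are built from curves of von Koch type, which are the classical extremal examples for those estimates. We prove the versions that we need.

\section{Preliminaries}

We write $B_1$ for the unit ball, $Q_1=B_1\times(0,1)$, and $\osc=\osc_{B_1}$. From now on $\nabla$, $\dv$, and $\Delta$ act in $y$. For a real, bounded, measurable function $V$ on a cylinder, we define $[V]_\sigma$, $\Phi_{s,t}$, and $\Lambda_V$ as we did for $b$. Note that $V\mapsto\Lambda_V(Q)$ is a seminorm.

The Fourier coefficient of $f$ at frequency $k\in2\pi\Z\setminus\{0\}$ solves
\begin{equation}\label{eq:mode}
\p_tu+ikbu=\nu\Delta u .
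\end{equation}
For $L^2$ data at time $s$, the variational theory \cite{LM} gives a unique weak solution in $C_tL^2\cap L^2_{t,\rm loc}H^1$, with $H^1_0$ in the Dirichlet case. It satisfies
\begin{equation}\label{eq:energy}
\|u(t)\|_{L^2(D)}^2+2\nu\int_s^t\|\nabla u\|^2_{L^2(D)}\,d\tau=\|u(s)\|^2_{L^2(D)} .
\end{equation}
We denote the solution operator by $S_k(t,s)$. By Plancherel's theorem, \eqref{eq:rate} is equivalent to the same bound on $\sup_{k\neq0}\|S_k(t,s)\|$.

\begin{definition}[Admissible pairs]
Let $Q=B\times I$. A pair $(u,F)$ is $V$-admissible on $Q$ if $u\in C(\bar I;L^2(B))\cap L^2(I;H^1(B))$, $F\in L^2(Q;\C^d)$, and $\p_tu+iVu=\dv F$ in the sense of distributions.
\end{definition}

No boundary condition is imposed here. If $\varphi$ is Lipschitz on $Q$ and vanishes near $\p B\times I$, and if $\zeta\in C_c^\infty(B)$ is real, then for $s,t\in\bar I$,
\begin{align}
\int_Bu\varphi\,dy\,\Big|_s^t&=\int_s^t\!\int_B\big(u(\p_\tau\varphi-iV\varphi)-F\cdot\nabla\varphi\big)\,dy\,d\tau,\label{eq:weak}\\
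\int_B\zeta^2|u|^2\,dy\,\Big|_s^t&=-2\re\int_s^t\!\int_BF\cdot\nabla(\zeta^2\bar u)\,dy\,d\tau.\label{eq:localenergy}
\end{align}
Suppose that $B$ has radius $r$ and $I$ has length $T$. Rescaling $Q$ to $Q_1$ multiplies $V$ by $T$, $F$ by $T/r$, and $[V]_\sigma$ by $Tr^\sigma$. It leaves $\Lambda_V$ unchanged.

For $h\in C^{m,\theta}(\bar B_1)$, let $\Pi h$ be its Taylor polynomial of degree $m$ at the origin. We will often use that all norms are equivalent on the space of polynomials of bounded degree modulo constants.

\begin{lemma}[Regularization]\label{lem:reg}
With constants depending on $d$ and $\sigma$, we have
\begin{equation}\label{eq:taylor}
\|h-\Pi h\|_{C^{m,\theta}}\les[h]_\sigma,\qquad
\|\nabla\Pi h\|_{C^2}+\Big\|h-\fint_{B_1} h\Big\|_{C^{m,\theta}}\les\osc h+[h]_\sigma .
\end{equation}
Moreover, for each $\eta\in(0,1]$ there is a bounded linear operator $A_\eta\colon C^m(\bar B_1;\R)\to C^2(\bar B_1;\R)$ of finite rank such that
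\begin{gather}
\|h-(\Pi+A_\eta)h\|_{L^\infty}\le\eta[h]_\sigma,\qquad\|A_\eta h\|_{C^2}\le C_\eta[h]_\sigma,\label{eq:approx}\\
\|\nabla(\Pi+A_\eta)h\|_{L^\infty}\le\eta[h]_\sigma+C_\eta\osc h.\label{eq:ehrling}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:taylor} is Taylor's theorem. It gives $|\osc\Pi h-\osc h|\les[h]_\sigma$, and the second bound follows by equivalence of norms.

Let $(\chi_j)$ be a finite smooth partition of unity on $\bar B_1$, subordinate to balls of radius $\varepsilon$ with centers $y_j\in B_1$. Set $A_\eta h=\sum_j(h-\Pi h)(y_j)\chi_j$. By \eqref{eq:taylor}, this differs from $h-\Pi h$ by at most $C\varepsilon^\theta[h]_\sigma$, so \eqref{eq:approx} holds for $\varepsilon$ small in terms of $\eta$.

Finally, $\nabla(\Pi+A_\eta)$ is bounded from $C^m$ to $L^\infty$ and annihilates constants. Since $C^{m,\theta}$ embeds compactly in $C^m$, Ehrling's lemma gives $\|g\|_{C^m}\le\varepsilon'\|g\|_{C^{m,\theta}}+C_{\varepsilon'}\|g\|_{L^2}$ for every $\varepsilon'>0$. We obtain \eqref{eq:ehrling} by taking $g=h-\fint h$, using \eqref{eq:taylor}, and choosing $\varepsilon'$ small.
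\end{proof}

\begin{definition}[Regularized phase]\label{def:phase}
Let $V$ be defined on $Q_1$ with $[V]_\sigma\le K$. For fixed $s\in[0,1]$ and $\eta\in(0,1]$, set
\[
\kappa(t)=\osc\Phi_{s,t},\qquad\Theta_t=(\Pi+A_\eta)\Phi_{s,t}=\int_s^t(\Pi+A_\eta)V(\cdot,\tau)\,d\tau .
\]
\end{definition}

The last integrand is a finite combination of fixed smooth functions with bounded measurable coefficients, so $\Theta$ is Lipschitz on $Q_1$. Since $[\Phi_{s,t}]_\sigma\le K$, Lemma~\ref{lem:reg} gives
\begin{equation}\label{eq:phase}
\Theta_s=0,\qquad|\p_t\Theta-V|\le\eta K,\qquad|\Theta_t-\Phi_{s,t}|\le\eta K,\qquad\|\nabla\Theta_t\|_{L^\infty}\le\eta K+C_\eta\kappa(t).
\end{equation}

The next lemma allows us to work only with balls contained in $D$.

\begin{lemma}[Covering]\label{lem:cover}
There are $r_0,C>0$, depending on $D$, with the following property. For each $r\le r_0$, there are finitely many balls $B^j\subset D$ of radius $r$, with overlap at most $C$, such that
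\[
\|g\|_{L^2(D)}^2\le2\sum_j\|g\|_{L^2(B^j)}^2+Cr^2\|\nabla g\|_{L^2(D)}^2\qquad\text{for all }g\in H^1(D).
\]
\end{lemma}

\begin{proof}
Let $D_r$ be the set of points of $D$ at distance at least $r$ from $\p D$, with $D_r=D$ on the torus. Choose the centers to form a maximal $r$-separated subset of $D_r$. The balls then cover $D_r$ with bounded overlap. In each of finitely many Lipschitz charts, consider the vertical segments of a fixed length $a$ which issue from $\p D$. On almost every segment, $\sup|g|^2\le a^{-1}\int|g|^2+2\int|g||\nabla g|$, and each segment meets $D\setminus D_r$ in a set of length $O(r)$. Hence, for small $r$,
\[
\int_{D\setminus D_r}|g|^2\le Cr\big(\|g\|_{L^2}^2+\|g\|_{L^2}\|\nabla g\|_{L^2}\big)\le\tfrac12\|g\|_{L^2}^2+Cr^2\|\nabla g\|_{L^2}^2 .
\]
Absorbing the first term on the right proves the lemma.
\end{proof}

\section{Bracket inequalities}

In this section $K\ge1$ and $\delta\in(0,1]$ are fixed, and constants may depend on $d$, $\sigma$, $K$, and $\delta$. We begin by constructing the test functions which detect a nonconstant phase.

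\begin{lemma}[Test fields]\label{lem:test}
Let $h$ be a real function on $B_1$ with $[h]_\sigma\le K$ and $\osc h\ge\delta/4$. There is $\Psi\in C_c^2(B_1;\C^d)$ such that
\begin{equation}\label{eq:test}
\|\Psi\|_{C^2}\le C,\qquad\Big|\int_{B_1}e^{-ih}\dv\big(e^{i\Pi h}\Psi\big)\,dy\Big|\ge\osc h .
\end{equation}
\end{lemma}

\begin{proof}
Write $\kappa=\osc h$, $p=\Pi h$, and $w=h-p$. Suppose first that $\kappa\ge\kappa_0$, where $\kappa_0$ is large in terms of $d,\sigma,K$. By \eqref{eq:taylor}, $\osc p\approx\kappa$. (This case is empty when $m=0$.) Fix a nonzero $\zeta\in C_c^\infty(B_1)$ with $\zeta\ge0$, and set
\[
g=A_{1/K}h,\qquad\Psi=\kappa^{-1}\zeta e^{ig}\nabla p .
\]
By \eqref{eq:approx}, $|g-w|\le1$ and $\|\Psi\|_{C^2}\le C$, with $C$ independent of $\kappa_0$. The integral in \eqref{eq:test} equals
\[
i\kappa^{-1}\int_{B_1}\zeta|\nabla p|^2e^{i(g-w)}\,dy+\int_{B_1}e^{-iw}\dv\Psi\,dy .
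\]
Since $\cos(g-w)\ge\cos1>0$ and $\int\zeta|\nabla p|^2\ges\kappa^2$, its modulus is at least $c\kappa-C$. We fix $\kappa_0$ so that this is at least $c\kappa/2$, and we multiply $\Psi$ by $2/c$.

Now let $\delta/4\le\kappa\le\kappa_0$. Adding a constant to $h$ does not affect \eqref{eq:test}, so we may assume that $h$ has mean zero. By \eqref{eq:taylor} and the Arzel\`a--Ascoli theorem, the set of all such $h$ is compact in $C^m(\bar B_1)$. Each of them is continuous and nonconstant on a connected set, so $e^{-ih}$ is nonconstant. Hence there is $\Psi_0\in C_c^\infty(B_1;\C^d)$ with $\int e^{-ih}\dv\Psi_0=2\kappa_0$. The field $\Psi=e^{-i\Pi h}\Psi_0$ satisfies the second inequality in \eqref{eq:test} throughout a $C^m$ neighborhood of $h$. Finitely many fields therefore suffice, which gives the first inequality.
\end{proof}

\begin{proposition}[Bracket inequality]\label{pro:bracket}
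Let $\sigma>0$, and let $Q$ be a cylinder of radius $r$ and duration $T$. Suppose that
\begin{equation}\label{eq:hypV}
Tr^\sigma[V]_\sigma\le K,\qquad\Lambda_V(Q)\ge\delta .
\end{equation}
Then every $V$-admissible pair on $Q$ satisfies
\begin{equation}\label{eq:bracket}
\|u\|_{L^2(Q)}\les r\|\nabla u\|_{L^2(Q)}+Tr^{-1}\|F\|_{L^2(Q)} .
\end{equation}
\end{proposition}

\begin{proof}
By scaling, we may take $Q=Q_1$. Fix a time $s$ with $u(s)\in H^1(B_1)$, put $\mu(s)=\fint_{B_1}u(s)$, and adopt the notation of Definition~\ref{def:phase}. The parameter $\eta$ will be chosen at the end. No constant depends on $s$, and only the constants $C_\eta$ depend on $\eta$.

\smallskip
\emph{Step 1. Stopping.} Since $\osc\Phi_{t,t'}\le\kappa(t)+\kappa(t')$, we have $\|\kappa\|_{L^2(0,1)}\ge\delta/2$. By continuity, there is an interval $J\subset[0,1]$ containing $s$ with $\|\kappa\|_{L^2(J)}=\delta/2$. Let $G=\{t\in J:\kappa(t)\ge\delta/4\}$. Using \eqref{eq:phase} for the second bound, we find
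\begin{equation}\label{eq:stop}
\|\kappa\|_{L^2(G)}\ge\delta/4,\qquad\|\nabla\Theta\|_{L^2(J;L^\infty)}\le C_\eta .
\end{equation}

\smallskip
\emph{Step 2. Transport.} Let $\psi\in C_c^1(B_1)$ and $t\in J$. Apply \eqref{eq:weak} with $\varphi=e^{i\Theta}\psi$, for which $\p_\tau\varphi-iV\varphi=i(\p_\tau\Theta-V)\varphi$. By \eqref{eq:phase}, \eqref{eq:stop}, and the Poincar\'e inequality for $u(s)$,
\begin{equation}\label{eq:transport}
\Big|\int_{B_1}u(t)e^{i\Theta_t}\psi-\mu(s)\int_{B_1}\psi\Big|
\le C\big(\|\nabla u(s)\|_{L^2}+\eta\|u\|_{L^2(Q_1)}\big)\|\psi\|_{L^\infty}+C_\eta\|F\|_{L^2(Q_1)}\|\psi\|_{C^1}.
\end{equation}

\smallskip
\emph{Step 3. Choice of $\psi$.} Let $t\in G$ with $u(t)\in H^1(B_1)$. Take $\Psi$ from Lemma~\ref{lem:test} with $h=\Phi_{s,t}$, and set
\[
\psi=e^{-i\Theta_t}\dv\big(e^{i\Pi h}\Psi\big)=e^{-iA_\eta h}\big(i\nabla\Pi h\cdot\Psi+\dv\Psi\big).
\]
Since $\kappa(t)\ge\delta/4$, Lemma~\ref{lem:reg} gives $\|\psi\|_{L^\infty}\le C\kappa(t)$ and $\|\psi\|_{C^1}\le C_\eta\kappa(t)$. By \eqref{eq:test} and $|\Theta_t-h|\le\eta K$,
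\[
\Big|\int_{B_1}\psi\Big|\ge(1-C\eta)\kappa(t)\ge\tfrac12\kappa(t)
\]
when $\eta$ is small. On the other hand, an integration by parts gives
\[
\Big|\int_{B_1}u(t)e^{i\Theta_t}\psi\Big|=\Big|\int_{B_1}e^{i\Pi h}\Psi\cdot\nabla u(t)\Big|\le C\|\nabla u(t)\|_{L^2}.
\]
Inserting these bounds in \eqref{eq:transport}, we obtain, for almost every $t\in G$,
\[
\kappa(t)|\mu(s)|\le C\|\nabla u(t)\|_{L^2}+\kappa(t)\big(C\|\nabla u(s)\|_{L^2}+C\eta\|u\|_{L^2(Q_1)}+C_\eta\|F\|_{L^2(Q_1)}\big).
\]

\smallskip
\emph{Conclusion.} Take the $L^2(G)$ norm in $t$ and divide by $\|\kappa\|_{L^2(G)}$. By \eqref{eq:stop},
\[
|\mu(s)|\le C\|\nabla u\|_{L^2(Q_1)}+C\|\nabla u(s)\|_{L^2}+C\eta\|u\|_{L^2(Q_1)}+C_\eta\|F\|_{L^2(Q_1)}
\]
for almost every $s$. We now take the $L^2(0,1)$ norm in $s$ and use the Poincar\'e inequality in $y$:
\[
\|u\|_{L^2(Q_1)}\le C\|\nabla u\|_{L^2(Q_1)}+C\eta\|u\|_{L^2(Q_1)}+C_\eta\|F\|_{L^2(Q_1)} .
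\]
For $\eta$ small enough, the middle term is absorbed.
\end{proof}

Multiplying $V$ by a large number destroys the first condition in \eqref{eq:hypV}. When $\sigma>1$, the conclusion nevertheless survives.

\begin{proposition}[Bracket inequality at all higher frequencies]\label{pro:high}
Let $\sigma>1$ and assume \eqref{eq:hypV}. Then \eqref{eq:bracket} holds for every real $\xi$ with $|\xi|\ge1$ and every $\xi V$-admissible pair on $Q$, with a constant independent of $\xi$.
\end{proposition}

\begin{proof}
We take $Q=Q_1$ and, changing the sign of $V$ if necessary, $\xi\ge1$. Proposition~\ref{pro:bracket} covers any bounded range of $\xi$, so we may assume that $\xi$ is large. Set
\[
q=\lceil\xi^{2/3}\rceil,\qquad\rho=\sqrt{2/q},\qquad E=\|\nabla u\|_{L^2(Q_1)}+\|F\|_{L^2(Q_1)},
\]
so that $\xi\rho^3\approx1$. Throughout the proof, $\Phi_{s,t}=\int_s^tV$ carries no factor of $\xi$.

\smallskip
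\emph{Step 1. A short time interval.} Divide $(0,1)$ into consecutive intervals $I_1,\dots,I_q$ of equal length. Among the intervals $I_j\cup I_{j+1}$, let $J$ maximize $\Lambda_V(B_1\times J)$, and call the maximum $\Lambda_*$. Then $|J|=\rho^2$. With $P_j=\fint_{I_j}\Phi_{0,t}\,dt$, Jensen's inequality gives
\[
\fint_{I_j}\big(\osc(\Phi_{0,t}-P_j)\big)^2\,dt\le4\Lambda_*^2,\qquad\osc(P_{j+1}-P_j)\le2\Lambda_* .
\]
Thus $\osc(\Phi_{0,t}-P_1)$ has $L^2(0,1)$ norm at most $2q\Lambda_*$, and $\delta\le\Lambda_V(Q_1)\le4q\Lambda_*$. That is, $\Lambda_*\ges\rho^2$.

\smallskip
\emph{Step 2. Small cylinders.} Since $m\ge1$, \eqref{eq:taylor} gives $\|\nabla\Phi_{s,t}\|_{C^{0,\theta}}\les\osc\Phi_{s,t}+K\rho^2$ for $s,t\in J$. By Step 1,
\begin{equation}\label{eq:holder}
\fint_J\fint_J\|\nabla\Phi_{s,t}\|_{C^{0,\theta}}^2\,ds\,dt\les\Lambda_*^2 .
\end{equation}
Let $g(y)=(\fint_J\fint_J|\nabla\Phi_{s,t}(y)|^2\,ds\,dt)^{1/2}$. Then $\|g\|_{C^{0,\theta}}\les\Lambda_*$ by \eqref{eq:holder}, while $\|g\|_{L^2(B_1)}\ges\Lambda_*$ by the Poincar\'e inequality. Consequently, there is a ball $B'$ of radius $\approx1$, with $2B'\subset B_1$, on which $g\ges\Lambda_*$. For $y\in B'$ and $\xi$ large, a first order Taylor expansion about $y$ and \eqref{eq:holder} yield
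\[
\Lambda_V(B_\rho(y)\times J)\ge c\rho\,g(y)-C\rho^{1+\theta}\Lambda_*\ges\rho\Lambda_*\ges\rho^3 .
\]
On $B_\rho(y)\times J$ we therefore have $\Lambda_{\xi V}\ges1$ and $\rho^{2+\sigma}[\xi V]_\sigma\les1$. We apply Proposition~\ref{pro:bracket} to $\xi V$ on these cylinders, with $r=\rho$ and $T=\rho^2$. Summing the squared inequalities over a cover of $B'$ with bounded overlap and dividing by $|J|=\rho^2$, we obtain
\begin{equation}\label{eq:short}
\fint_J\|u(t)\|_{L^2(B')}^2\,dt\les E^2 .
\end{equation}

\smallskip
\emph{Step 3. Propagation.} Let $\zeta\in C_c^\infty(B')$ satisfy $0\le\zeta\le1$, $|\nabla\zeta|\les1$, and $\zeta=1$ on $\frac12B'$. Put $a=\sup_{t\in[0,1]}\|\zeta u(t)\|_{L^2}$. Averaging \eqref{eq:localenergy} over $s\in J$ and using \eqref{eq:short} gives $a^2\les E^2+aE$, so $a\les E$. The proof is completed by squaring and integrating in time the Poincar\'e inequality
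\[
\|u(t)\|_{L^2(B_1)}\les\|u(t)\|_{L^2(\frac12B')}+\|\nabla u(t)\|_{L^2(B_1)}.\qedhere
\]
\end{proof}

\section{Bounds on the solution operator}

We now return to \eqref{eq:mode} and bound $\|S_k\|$ from above and from below.

\begin{proposition}[Upper bound]\label{pro:upper}
Let $\sigma,k_0,L,T,K,\delta>0$ and $r=L\sqrt{\nu T}\le r_0$. Suppose that
\[
k_0Tr^\sigma[b]_\sigma\le K,\qquad k_0\,\omega(r,T)\ge\delta .
\]
Then $\|S_k(t,s)\|\le Ce^{-c(t-s)/T}$ for $|k|=k_0$ and $t\ge s\ge0$, where $C,c>0$ depend only on $D,\sigma,K,\delta,L$. If $\sigma>1$, the same bound holds for all $|k|\ge k_0$.
\end{proposition}

\begin{proof}
Let $u$ solve \eqref{eq:mode} from time $s$, and let $I=(s,s+T)$. The pair $(u,\nu\nabla u)$ is $kb$-admissible on $B^j\times I$ for each ball of Lemma~\ref{lem:cover}. We apply Proposition~\ref{pro:bracket} with $V=kb$ if $|k|=k_0$, and Proposition~\ref{pro:high} with $V=k_0b$ and $\xi=k/k_0$ otherwise. Since $r+\nu T/r=(L+L^{-1})\sqrt{\nu T}$, summing over $j$ and using Lemma~\ref{lem:cover} gives
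\[
\|u\|^2_{L^2(D\times I)}\le2C_1\nu T\|\nabla u\|_{L^2(D\times I)}^2 .
\]
By \eqref{eq:energy}, the left-hand side is at least $T\|u(s+T)\|_{L^2}^2$, and the right-hand side equals $C_1T(\|u(s)\|_{L^2}^2-\|u(s+T)\|_{L^2}^2)$. Hence $\|S_k(s+T,s)\|^2\le C_1/(1+C_1)$ for every $s$. The claim follows by iteration and $\|S_k\|\le1$.
\end{proof}

\begin{proposition}[Lower bound]\label{pro:lower}
Let $\sigma>0$ and $K\ge1$. There are $L_0=L_0(d)$ and $\delta_0=\delta_0(d,\sigma,K)>0$ such that, if
\[
L_0\sqrt{\nu T}\le r\le r_0,\qquad|k|Tr^\sigma[b]_\sigma\le K,\qquad|k|\,\omega(r,T)<\delta_0,
\]
then $\|S_k(t_0+T,t_0)\|\ge3/4$ for some $t_0\ge0$.
\end{proposition}

\begin{proof}
Choose a cylinder of radius $r$ and duration $T$ on which $\Lambda_{kb}<\delta_0$, and rescale it to $Q_1$. On the rescaled domain, \eqref{eq:mode} becomes $\p_tu+iVu=\tilde\nu\Delta u$, with $\tilde\nu=\nu T/r^2\le L_0^{-2}$, $[V]_\sigma\le K$, and $\Lambda_V(Q_1)<\delta_0$. In Definition~\ref{def:phase}, take $\eta=1/(8K)$ and choose $s$ so that $\|\kappa\|_{L^2(0,1)}\le\delta_0$, as \eqref{eq:Lambda} permits. If $\delta_0$ is small enough, \eqref{eq:phase} gives
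\[
|\p_t\Theta-V|\le\tfrac18,\qquad\|\nabla\Theta\|_{L^2((0,1);L^\infty)}\le1 .
\]
Fix a real $\zeta\in C_c^\infty(B_1)$ with $\|\zeta\|_{L^2}=1$, and let $u$ be the solution with $u(0)=\zeta e^{-i\Theta_0}$. By the energy identity, $\|u(t)\|_{L^2}\le1$ and $\tilde\nu\|\nabla u\|^2_{L^2(Q_1)}\le1$. We apply \eqref{eq:weak} between the times $0$ and $1$, with $F=\tilde\nu\nabla u$ and $\varphi=\zeta e^{i\Theta}$:
\[
\|u(1)\|_{L^2}\ge\Big|\int_{B_1}u(1)\varphi(1)\Big|\ge1-\tfrac18-\tilde\nu^{1/2}\big(1+\|\nabla\zeta\|_{L^2}\big).
\]
It remains to set $L_0=8(1+\|\nabla\zeta\|_{L^2})$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:gevrey}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For fixed $M$, set $T=M/\lambda$ and $r=M\sqrt{\nu/\lambda}=\sqrt M\sqrt{\nu T}$. The lower bound on $\lambda$ gives
\[
r\les M\nu^{\frac1{\sigma+2}}\to0,\qquad Tr^\sigma=M^{1+\sigma}\nu^{\frac\sigma2}\lambda^{-\frac{\sigma+2}2}\les M^{1+\sigma}.
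\]
In particular, $2\pi Tr^\sigma[b]_\sigma\le K$ for some $K\ge1$ independent of $\nu$.

If (ii) holds, then Proposition~\ref{pro:upper} applies for all small $\nu$, with $k_0=2\pi$ and $L=\sqrt M$. It covers every nonzero mode, which proves (i).

Assume (i), and let $M\ge L_0^2$ satisfy $Ce^{-cM}<3/4$, with $C,c$ as in \eqref{eq:rate}. Then $\|S_{2\pi}(t_0+T,t_0)\|<3/4$ for all $t_0$ and all small $\nu$. Proposition~\ref{pro:lower} forces $2\pi\,\omega(r,T)\ge\delta_0$, which proves (iii). Finally, (iii) implies (ii) trivially.
\end{proof}

The maximum of two dissipation rates is a dissipation rate. To prove that a rate $\lambda$ is sharp, it is therefore enough to consider competitors $\lambda'\ge\lambda$, and Theorem~\ref{thm:main} applies to these whenever it applies to $\lambda$. We use this below without further comment.

\begin{proof}[Proof of Theorem~\ref{thm:gevrey}]
For each $k\ne0$, take
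\[
r=(\nu/|k|)^{\frac1{\sigma+2}},\qquad T=r^2/\nu=\nu^{-\frac\sigma{\sigma+2}}|k|^{-\frac2{\sigma+2}}.
\]
Then $|k|Tr^\sigma=1$, and $r$ is small, uniformly in $k$, when $\nu$ is small. By \eqref{eq:nondeg}, Proposition~\ref{pro:upper} applies with $k_0=|k|$, $L=1$, and constants independent of $k$ and $\nu$. Plancherel's theorem gives \eqref{eq:gevrey}.

If $b$ is steady, then $\Phi_{s,t}=(t-s)b$, and so
\begin{equation}\label{eq:steady}
\omega(r,T)=\frac T{\sqrt6}\,\inf\{\osc_Bb:B\subset D\text{ has radius }r\}.
\end{equation}
The proof that (i) implies (iii) did not use $\sigma>1$. For $\lambda=\nu^{\sigma/(\sigma+2)}$, it gives $\omega(r,M^{1+\sigma}r^{-\sigma})\ges1$ for all small $r$. By \eqref{eq:steady}, this is \eqref{eq:nondeg}.
\end{proof}

\section{Proof of Theorem~\ref{thm:torus}}

In this section $D=\T^d$. The first lemma expresses that, at most large timescales, a bounded flow behaves on some interval like its own time average. That average has a critical point.

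\begin{lemma}[Square function estimate]\label{lem:square}
If $b$ is smooth, there is a sequence $(\beta_j)_{j\ge0}$ with $\sum_j\beta_j^2<\infty$ such that
\[
\omega(r,2^j)\les_b2^j(r\beta_j+r^2)\qquad\text{for all }j\ge0\text{ and }r\le1/4 .
\]
\end{lemma}

\begin{proof}
Regard $b$ as a bounded function of time with values in the Hilbert space $\mathcal H=H^{d+2}(\T^d)\subset C^1(\T^d)$. For $j\in\Z$, let $E_jb$ be obtained by averaging $b$ over each dyadic interval of length $2^j$. Set
\[
d_j=E_{j-1}b-E_jb,\qquad G_j(t)=\int_0^t(b-E_jb)\,d\tau,\qquad\beta_j^2=\inf_I\,2^{-2j}\fint_I\|G_j\|_{\mathcal H}^2\,dt,
\]
where $I$ ranges over the dyadic intervals of length $2^j$ in $\R_+$.

Fix $J\in\N$, and let $\|\cdot\|$ be the norm of $L^2((0,2^J),2^{-J}dt;\mathcal H)$. The $d_i$ with $i\le J$ are orthogonal in this space, and $b-E_jb=\sum_{i\le j}d_i$ for $j\le J$. Since $d_i$ has mean zero on each dyadic interval of length $2^i$, its primitive has norm at most $2^i\|d_i\|$. Thus $\beta_j\le2^{-j}\|G_j\|\le\sum_{i\le j}2^{i-j}\|d_i\|$. By Young's inequality for convolutions,
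\[
\sum_{j=0}^J\beta_j^2\le4\sum_{i\le J}\|d_i\|^2\le4\|b\|_{L^\infty_t\mathcal H}^2,
\]
and we may let $J\to\infty$.

On a dyadic interval $I$ of length $2^j$, we have $\Phi_{s,t}=(t-s)b_I+G_j(t)-G_j(s)$, where $b_I=\fint_Ib\,dt$. If the ball $B$ of radius $r$ is centered at a maximum point of $b_I$, then
\[
\osc_B\Phi_{s,t}\les_b2^jr^2+r\big(\|G_j(t)\|_{\mathcal H}+\|G_j(s)\|_{\mathcal H}\big).
\]
We conclude by taking the mean square over $s,t\in I$ and then the infimum over $I$.
\end{proof}

For the examples, fix $a_*<2\pi/3$ and angles $a_j\in(0,a_*]$, $j\ge0$. For an integer $l\ge0$ with binary expansion $l=\sum_j\epsilon_j2^j$, put $\phi_l=\sum_j\epsilon_ja_j$. Let $\chi\ge0$ be a smooth, $1$-periodic function with mean one which vanishes near the integers. We define
\begin{equation}\label{eq:koch}
b(y,t)=\chi(t)\sin\big(2\pi y_1+\phi_{\lfloor t\rfloor}\big),\qquad Z_j=\prod_{i=0}^{j-1}2\cos(a_i/2).
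\end{equation}
All derivatives of $b$ in $(y,t)$ are bounded.

\begin{lemma}[Von Koch shears]\label{lem:koch}
For the profile \eqref{eq:koch}, there is $j_0$ such that
\[
r\,a_jZ_j\les\omega(r,T)\les rZ_j\qquad\text{for }j\ge j_0,\quad2^{j+2}\le T\le2^{j+3},\quad r\le1/4 .
\]
The constants and $j_0$ depend only on $a_*$ and $d$.
\end{lemma}

\begin{proof}
Let $z(t)=\int_0^t\chi(\tau)e^{i\phi_{\lfloor\tau\rfloor}}\,d\tau$, so that $\Phi_{s,t}(y)=\im\big(e^{2\pi iy_1}(z(t)-z(s))\big)$.

\smallskip
\emph{Step 1. The curve $z$.} If $l$ is a multiple of $2^j$, then $\phi_{l+l'}=\phi_l+\phi_{l'}$ for $0\le l'<2^j$. Hence
\begin{equation}\label{eq:selfsimilar}
z(l+t)=z(l)+e^{i\phi_l}z(t)\qquad\text{for }0\le t\le2^j .
\end{equation}
In particular, $z(2^{j+1})=(1+e^{ia_j})z(2^j)$, and so $|z(2^j)|=Z_j$. The ratios $Z_{j+1}/Z_j$ lie between $2\cos(a_*/2)>1$ and $2$. By \eqref{eq:selfsimilar} and induction, $|z|\le1+\sum_{i<j}Z_i\les Z_j$ on $[0,2^j]$. Another application of \eqref{eq:selfsimilar} gives
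\begin{equation}\label{eq:zupper}
|z(t)-z(s)|\les Z_j\qquad\text{whenever }|t-s|\le2^j,\ j\ge0 .
\end{equation}
This proves the upper bound in the lemma. Next, fix $j_0$ large, and let $j\ge j_0$. By \eqref{eq:zupper} and the geometric growth of $Z_j$, we have $|z(t)-z(s)|\ge Z_j/2$ whenever $s\in[0,2^{j-j_0}]$ and $t\in[2^j-2^{j-j_0},2^j]$. Therefore
\begin{equation}\label{eq:zlower}
\fint_0^{2^j}\fint_0^{2^j}|z(t)-z(s)|^2\,ds\,dt\ges Z_j^2 .
\end{equation}

\smallskip
\emph{Step 2. The lower bound.} Let $B$ have center $y^0$ and radius $r$, and put $W_{s,t}=e^{2\pi iy_1^0}(z(t)-z(s))$. The part of $\Phi_{s,t}$ which is odd about $y^0$ is $\sin(2\pi(y_1-y_1^0))\re W_{s,t}$, so $\osc_B\Phi_{s,t}\ges r|\re W_{s,t}|$. An interval $I$ of length $T$ contains some $[l,l+2^{j+1}]$, up to endpoints, with $l$ a multiple of $2^{j+1}$. We keep only the pairs $(s,t)$ which lie in the same half of this subinterval. Since $\phi_{l+2^j}=\phi_l+a_j$, \eqref{eq:selfsimilar} gives
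\[
\Lambda_b(B\times I)^2\ges r^2\fint_0^{2^j}\fint_0^{2^j}\Big(\big|\re(e^{i\phi_l}W_{s,t})\big|^2+\big|\re(e^{ia_j}e^{i\phi_l}W_{s,t})\big|^2\Big)\,ds\,dt .
\]
For $w\in\C$ and $0<a\le2\pi/3$, we have $|\re w|^2+|\re(e^{ia}w)|^2\ge(1-|\cos a|)|w|^2\ges a^2|w|^2$. The lower bound now follows from \eqref{eq:zlower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
\emph{Step 1. Necessity of \eqref{eq:dini}.} Let $\lambda$ be a nondecreasing dissipation rate for a smooth, $\nu$-independent profile. The set where $\lambda(\nu)<\nu^{1/2}$ makes a finite contribution to \eqref{eq:dini}, and so does any set bounded away from zero. It thus suffices to consider small $\nu$ with $\lambda(\nu)\ge\nu^{1/2}$.

Fix $M\ge\lambda(1)$ with $Ce^{-cM}<3/4$. For $j\ge0$, let $\mathcal N_j$ be the set of such $\nu$ for which $M\le2^j\lambda(\nu)<2M$. These sets cover all the remaining values of $\nu$. For $\nu\in\mathcal N_j$, take $T=2^j$ and $r=L_0\sqrt{\nu T}$. Then $r\les\nu^{1/4}$ and $Tr^2\approx\nu2^{2j}\les1$. Proposition~\ref{pro:lower}, with $\sigma=2$ and $k=2\pi$, and Lemma~\ref{lem:square} give
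\[
1\les\omega(r,T)^2\les\nu2^{3j}\beta_j^2+(\nu2^{2j})^2\les\nu2^{3j}(\beta_j^2+2^{-j}).
\]
Consequently, if $\mathcal N_j$ is nonempty,
\[
\int_{\mathcal N_j}\frac{\lambda(\nu)^3}{\nu^2}\,d\nu\les\frac{2^{-3j}}{\inf\mathcal N_j}\les\beta_j^2+2^{-j},
\]
which is summable in $j$.

\smallskip
\emph{Step 2. Sufficiency of \eqref{eq:dini}.} We divide $\lambda$ by $\lambda(1)$ and then replace it by $\max\{\lambda,\nu^{1/2}\}$. This preserves monotonicity and \eqref{eq:dini}, so we may assume that $\nu^{1/2}\le\lambda\le1$. Note that $\lambda(\nu)\to0$ as $\nu\to0$. For $j\ge1$, let $\nu_j=\inf\{\nu:\lambda(\nu)\ge2^{-j}\}\in(0,4^{-j}]$. Since $\lambda(\nu)\ge2^{-j}$ for $\nu>\nu_j$,
\[
\sum_{j\ge1}\frac{2^{-3j}}{\nu_j}\le2\sum_{j\ge1}2^{-3j}\int_{\nu_j}^1\frac{d\nu}{\nu^2}\les\int_0^1\frac{\lambda(\nu)^3}{\nu^2}\,d\nu<\infty .
\]
In \eqref{eq:koch}, take $a_0=1$ and $a_j=\min\{1,(2^{-3j}/\nu_j)^{1/2}\}$. Then $\sum a_j^2<\infty$, and hence $Z_j\approx2^j$. Given a small $\nu$, choose $j$ with $2^{-j}\le\lambda(\nu)<2^{1-j}$. Then $j$ is large, $\nu\ge\nu_j$, and $8/\lambda\in[2^{j+2},2^{j+3}]$. By Lemma~\ref{lem:koch},
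\[
\omega\big(8\sqrt{\nu/\lambda},\,8/\lambda\big)\ges(2^j\nu_j)^{1/2}\,(2^{-3j}/\nu_j)^{1/2}\,2^j=1 .
\]
Theorem~\ref{thm:main}, with $\sigma=2$, shows that $\lambda$ is a dissipation rate. This proves (a).

\smallskip
\emph{Step 3. Prescribed exponents.} Write $\alpha=1/(1+2\gamma)$ with $\gamma\in(0,1)$. Take every $a_j$ equal to the angle $a\in(0,2\pi/3)$ for which $2\cos(a/2)=2^\gamma$. By Lemma~\ref{lem:koch}, $\omega(r,T)\approx rT^\gamma$ for large $T$, while $\omega(r,T)\les r$ for bounded $T$. For $\lambda\ge\nu^\alpha$, condition \eqref{eq:criterion} is therefore equivalent to $\nu^{1/2}\lambda^{-1/2-\gamma}\ges1$, that is, to $\lambda\les\nu^\alpha$. Theorem~\ref{thm:main} gives (b).
\end{proof}

\appendix

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
Let $U$ be the time average of $b$, and let $O(r)$ denote, in this proof only, the infimum of $\osc_BU$ over the balls $B\subset D$ of radius $r$. Suppose that $n<\infty$. Taylor's theorem and equivalence of norms give, for $B=B_r(y)$ and small $r$,
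\[
\osc_BU\ge c\sum_{j=1}^nr^j|\nabla^jU(y)|-Cr^{n+1}\ges r^n .
\]
By minimality of $n$, there is a point $y_*\in\bar D$ at which the derivatives of $U$ of orders $1,\dots,n-1$ vanish. Since $D$ is a torus or a Lipschitz domain, it contains a ball of radius $r$ within distance $Cr$ of $y_*$. Thus $O(r)\approx r^n$. If $n=\infty$, the same argument gives $O(r)\les_jr^j$ for every $j$.

By periodicity, $\nabla(\Phi_{s,t}-(t-s)U)$ is bounded uniformly in $s$ and $t$. Comparing with \eqref{eq:steady}, we find
\[
\big|\omega(r,T)-T\,O(r)/\sqrt6\big|\le Cr .
\]
The radius in \eqref{eq:criterion} tends to zero, so the error is negligible. For $n<\infty$, the criterion becomes $\lambda^{-1}(\nu/\lambda)^{n/2}\ges1$, that is, $\lambda\les\nu^{n/(n+2)}$. For $n=\infty$, it fails for every $\lambda=\nu^\alpha$ with $\alpha<1$. The statements on rates follow from Theorem~\ref{thm:main}. If $b$ is steady and $n<\infty$, then \eqref{eq:steady} gives \eqref{eq:nondeg} with $\sigma=n$, and Theorem~\ref{thm:gevrey} applies.
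\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:translating}]
We claim that, for small $r$ and all $T,v>0$,
\begin{equation}\label{eq:omegatrans}
\omega(r,T)\approx r\min\big\{T(r+vT)^{n-1},\ v^{-1}\big\},
\end{equation}
with constants depending only on $U$. Consider $Q=B_r(y_0)\times(t_0,t_0+T)$, and put $z_0=y_0-vt_0$ and $\rho=r+vT$.

Suppose first that $r,vT\le\varepsilon_1$, where $\varepsilon_1$ is small. Let $P$ be the Taylor polynomial of $U$ of degree $n$ at $z_0$. Replacing $U$ by $P$ changes $\Lambda_b(Q)$ by at most $CrT\rho^n$. On polynomials $V(y,t)$ of degree at most $n$, the seminorms $\Lambda_V(Q_1)$ and $\|\p_yV\|_{L^\infty(Q_1)}$ have the same kernel, so they are equivalent. After rescaling,
\[
\Lambda_{P(y-vt)}(Q)\approx rT\sup_{[z_0-\rho,\,z_0+r]}|P'|\approx rT\sum_{j=1}^n|U^{(j)}(z_0)|\rho^{j-1}.
\]
The infimum of the last sum over $z_0\in\T$ is comparable to $\rho^{n-1}$. This proves \eqref{eq:omegatrans} in the present case, once $\varepsilon_1$ is fixed small enough.

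If $vT\ge\varepsilon_1$, we use $\p_y\Phi_{s,t}=v^{-1}(U(y-vs)-U(y-vt))$ and $|\p_y^2\Phi_{s,t}|\les v^{-1}$ to obtain
\[
\bigg|\Lambda_b(Q)-\frac r{\sqrt3\,v}\Big(\fint_{z_0-vT}^{z_0}\fint_{z_0-vT}^{z_0}|U(z)-U(z')|^2\,dz\,dz'\Big)^{1/2}\bigg|\les\frac{r^2}v .
\]
The double average is bounded above and below. For $vT\le2$, the lower bound follows by compactness, since $U$ is constant on no interval. For $vT\ge2$, at least half of the interval consists of whole periods. Hence $\Lambda_b(Q)\approx r/v$ for small $r$, and \eqref{eq:omegatrans} is proved.

By \eqref{eq:omegatrans}, condition \eqref{eq:criterion} holds if and only if
\[
\nu^{\frac n2}\lambda^{-\frac{n+2}2}+\nu^{\frac12}v^{n-1}\lambda^{-\frac{2n+1}2}\ges1\qquad\text{and}\qquad\nu^{\frac12}\lambda^{-\frac12}v^{-1}\ges1 .
\]
Equivalently, $\lambda$ is bounded by a multiple of \eqref{eq:translating}. That quantity is at least $\min\{\nu^{n/(n+2)},\nu^{1-2\varepsilon}\}$, so Theorem~\ref{thm:main} applies with $\sigma$ large.
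\end{proof}

\begin{remark}[Optimality of the range of rates]\label{rem:optimal}
Let $D=\T$, and suppose that $\nu\ll\lambda\ll\nu^{\sigma/(\sigma+2)}$ as $\nu\to0$. Choose $\varepsilon=\varepsilon(\nu)$ with $1/\varepsilon\in2\pi\N$ and $\varepsilon^\sigma\approx\lambda$, and let $b=\varepsilon^\sigma\sin(y/\varepsilon)$. Then $[b]_\sigma\les1$ and $\varepsilon\ll\sqrt{\nu/\lambda}$, so \eqref{eq:criterion} holds by \eqref{eq:steady}. However, $g=1-2\pi i\varepsilon^2\nu^{-1}b$ satisfies $|g|\ge1$ and
\[
-\nu g''+2\pi ibg=4\pi^2\varepsilon^2\nu^{-1}b^2=o(\lambda)
\]
uniformly in $y$. By Duhamel's formula, $\|S_{2\pi}(M/\lambda,0)g-g\|_{L^2}\to0$ for each fixed $M$. Hence $\lambda$ is not a dissipation rate.
\end{remark}

\end{document}
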